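\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\title[Uniqueness of anti-de Sitter space]{Uniqueness of anti-de Sitter space among strictly stationary vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

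\begin{abstract}
A vacuum spacetime which is in equilibrium and contains no black hole is expected to be the ground state. For a negative cosmological constant, Boucher, Gibbons and Horowitz showed this in four dimensions, while the known higher-dimensional theorems require the metric to be static. We prove that, in every dimension $n+1\ge4$, anti-de Sitter space is the only strictly stationary vacuum spacetime with the standard conformal infinity and non-rotating Killing field. Slow rotation at infinity is also allowed, and there is no spin or other topological assumption on the interior. The proof rests on a sharp decay estimate for a superharmonic function that measures the delay of light, and on the level sets of the spacetime harmonic functions that appear when this delay vanishes.
\end{abstract}

\maketitle

\section{Introduction}

In general relativity, an isolated vacuum system should not be able to remain in equilibrium unless it contains a black hole. For asymptotically flat spacetimes this is the classical theorem of Lichnerowicz. A negative cosmological constant confines radiation, so the corresponding statement is less evident. In this paper we prove it for \emph{asymptotically anti-de Sitter} (AdS) spacetimes of all dimensions.

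A spacetime is \emph{strictly stationary} if it has a Killing field $K$ which is timelike everywhere. It is \emph{static} if, in addition, $K$ is hypersurface orthogonal. It is asymptotically AdS if its conformal infinity is the Einstein cylinder $\R\times\Sph$. We take $K$ to restrict there to the unit time translation plus a rotation $\xi$, and we call $a=\max|\xi|<1$ the angular velocity at infinity. The classical uniqueness problem is the case $a=0$.

Boucher, Gibbons and Horowitz \cite{BGH} showed in 1984 that AdS is the only strictly stationary asymptotically AdS vacuum spacetime of dimension $3+1$. Shiromizu, Ohashi and Suzuki \cite{SOS} added matter fields. In higher dimensions the \emph{static} case was proved by Chru\'sciel--Herzlich \cite{CH} and Wang \cite{Wang} for spin manifolds, and by Qing \cite{Qing} without spin in the dimensions where the positive mass theorem was then available. That theorem is now known in all dimensions, see \cite{HKLZ} and the references there. Anderson \cite{And} obtained related uniqueness statements under a unique continuation hypothesis.

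The proofs in \cite{BGH,CH,Wang,Qing} combine a divergence identity with a positive mass theorem. Both ingredients cause difficulties for a non-static metric in higher dimensions. The twist of $K$ can then no longer be encoded in a scalar potential, and it contributes terms without a sign to the identity. Moreover, the positive energy theorem for AdS data with general second fundamental form and its rigidity statements \cite{CMT,HZ} are spinorial. To our knowledge the stationary problem has remained open for all $n\ge4$. Our main theorem settles it.

\begin{theorem}\label{thm:main}
Let $(\R\times M^n,g)$, $n\ge3$, be a strictly stationary asymptotically AdS spacetime\footnote{See Definition \ref{def:main}.} with $\Ric=-ng$. Suppose that $a=0$ or, more generally, that
\begin{equation}\label{eq:slow}
a\le\frac{2(n-2)}{n(n-1)}.
\end{equation}
Then $(\R\times M,g)$ is isometric to anti-de Sitter space.
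\end{theorem}

One half of the proof needs only the null energy condition (NEC), that is, $\Ric(L,L)\ge0$ for null $L$. It gives a positive mass theorem with rigidity for stationary spacetimes of arbitrary topology. Here $E$ is the energy and $J$ is the charge of the rotation $\xi$.

\begin{theorem}\label{thm:pmt}
Let $(\R\times M^n,g)$, $n\ge3$, be a strictly stationary asymptotically AdS spacetime satisfying the NEC. Then $nE+2bJ\ge0$ for every $b\in\R$ with $|b|a\le1$. In particular $E\ge0$. If equality holds for one such $b$, the spacetime is isometric to anti-de Sitter space.
\end{theorem}

The other half is an upper bound for the energy. It also applies to some matter models.

\begin{corollary}\label{cor:scalar}
Theorem \ref{thm:main} remains true if the vacuum equation is replaced by
\[
\Ric+ng=\phi^*h+\tfrac{2}{n-1}\mathcal V(\phi)\,g,
\]
where $\phi$ is a smooth map from $M$ to a Riemannian manifold with metric $h$, and $\mathcal V\ge0$. Moreover, $\phi$ is then constant.
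\end{corollary}

The strategy comes from the work of Hirsch, Jang and Zhang \cite{HJZ} on hyperboloidal initial data with vanishing mass. They attach a spacetime harmonic function to a null direction and show that its level sets are rigid. They then exclude gravitational waves because a certain superharmonic function decays faster than the maximum principle permits. We use the same two ingredients in the opposite order, with arrival times of light in place of their spinors.

For a point $p$ at infinity, let $\delta_p(x)\ge0$ be the time lost by a signal which travels from $p$ to the antipodal point via $x$. The NEC makes $\delta_p$ superharmonic. We show that $\delta_p$ decays at least at the rate of the Green's function, and that the decay improves when the mass vanishes. This forces $\delta_p\equiv0$. The arrival time from $p$ then defines a spacetime harmonic function with totally geodesic null level sets, and there are enough of these functions to determine the curvature. Finally, comparing the Komar integral with the volume swept out by ingoing light rays shows that the mass of a vacuum solution cannot be positive.

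Several of the tools have a history. The superharmonicity of $\delta_p$ is a stationary form of the arguments behind the Cheeger--Gromoll theorem \cite{EH} and Galloway's null splitting theorem \cite{Gal}; the latter was applied to static AdS metrics in \cite{GSW}. The link between time delay and positive energy is due to Penrose, Sorkin and Woolgar \cite{PSW}, and was developed for AdS in \cite{Woo,GW,PaSW}. Weighted null integrals such as \eqref{eq:I} occur in holographic proofs of the averaged null energy condition \cite{KW,IIM}. Our volume comparison is a Heintze--Karcher inequality, modeled on those of Brendle \cite{Bre} and Wang--Wang--Zhang \cite{WWZ}.

Section \ref{S:prelim} contains the definitions and the basic properties of arrival times. In Section \ref{S:rigidity} we establish the decay estimates and prove the three results above. Section \ref{S:examples} discusses examples which show the role of the hypotheses.

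\section{Definitions and prerequisites}\label{S:prelim}

\subsection{Rotating coordinates for anti-de Sitter space}

Let $g_S$ be the round metric on $\Sph$. Let $\xi$ be a Killing field of $g_S$ with flow $R_\sigma$ and with $a=\max|\xi|<1$. Write the points of the closed upper hemisphere in $\R^{n+1}$ as $(\cos s\cdot y,\sin s)$ with $y\in\Sph$, and let $R_\sigma$ act on $y$. The AdS metric is $g_0=(\sin s)^{-2}\tilde g_0$, where
\[
\tilde g_0=-dt^2+ds^2+\cos^2\!s\;|dy+\xi\,dt|^2_{g_S}.
\]
The map $(t,x)\mapsto(t,R_tx)$ takes $\tilde g_0$ to the product of $(\R,-dt^2)$ with the round hemisphere. Hence the null geodesics of $\tilde g_0$ are the curves $\sigma\mapsto(t_0+\sigma,R_{-\sigma}c(\sigma))$, where $c$ is a unit speed great circle.

We denote by $\hat g$ the metric induced on $\{s=0\}$. The $\hat g$-unit normal of the spheres $\{t=\text{const}\}$ is $\nn=\partial_t-\xi$. Defining $\rho$ by $\cosh\rho=1/\sin s$, we have $e^{-\rho}=\tan(s/2)$, $\partial_\rho=-\sin s\,\partial_s$ and
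\[
g_0=d\rho^2+G_0,\qquad G_0=-\cosh^2\!\rho\,dt^2+\sinh^2\!\rho\,|dy+\xi\,dt|^2_{g_S}.
\]

\subsection{Strictly stationary asymptotically AdS spacetimes}

\begin{definition}\label{def:main}
Let $\Mb$ be a compact connected $n$-manifold with boundary $\Sph$ and interior $M$. Let $g$ be a $t$-independent Lorentzian metric on $\R\times M$. We call $(\R\times M,g)$ \emph{strictly stationary and asymptotically AdS} if the following hold.
\begin{enumerate}
\item For a boundary defining function $\Omega$ on $\Mb$, the metric $\tilde g=\Omega^2g$ extends to a smooth Lorentzian metric on $\R\times\Mb$ for which $K=\partial_t$ is timelike.
\item The graph $\{t=f(x)\}$ of some $f\in C^\infty(\Mb)$ is spacelike for $\tilde g$.
\item On a collar $[0,s_0]\times\Sph$ of the boundary, $\Omega=\sin s$ and
\begin{equation}\label{eq:FG}
\tilde g=\tilde g_0+s^nT+s^{n+1}Z.
\end{equation}
Here $T$ is a $\hat g$-trace-free symmetric tensor on $\R\times\Sph$, and $Z$ is smooth and has no $ds$ components.
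\end{enumerate}
\end{definition}

\begin{remark}
For a vacuum metric satisfying (1) and (2) whose conformal infinity is $[\hat g]$, condition (3) is a choice of gauge. Indeed, in Fefferman--Graham coordinates \cite{FG}, with $z=2\tan(s/2)$, the boundary metric determines the Taylor coefficients of order less than $n$ and the trace of the coefficient of order $n$. These therefore agree with those of $g_0$. The passage to such coordinates commutes with the flow of $K$, so it preserves (1) and (2).
\end{remark}

We orient time by $K$. We shrink $s_0$ so that the level sets of $t$ are spacelike over the collar.

\begin{definition}
The \emph{energy} and the \emph{rotational charge} are
\[
E=\int_{\Sph}T(\nn,\nn),\qquad J=\int_{\Sph}T(\nn,\xi).
\]
\end{definition}

Up to a positive constant, these are the usual charges \cite{AD} of $\nn$ and $\xi$.

On the collar we have $g=d\rho^2+G$. Let $B=\frac12G^{-1}\partial_\rho G$ be the shape operator of the level sets of $\rho$. Its model value $B_0$ equals $\tanh\rho$ on $\nn$ and $\coth\rho$ on $T\Sph$, so $B_0=\mathrm{Id}+O(s^2)$. By \eqref{eq:FG}, $G_0^{-1}G=\mathrm{Id}+s^nT^\sharp+O(s^{n+1})$, where the index is raised with $\hat g$. This expansion may be differentiated, and we obtain
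\begin{equation}\label{eq:B}
\begin{split}
B&=B_0-\tfrac n2s^nT^\sharp+O(s^{n+1}),\\
\tr B&=\tanh\rho+(n-1)\coth\rho+O(s^{n+1}).
\end{split}
\end{equation}

\subsection{Arrival times}

For $v\in T\Mb$, let $\Phi(v)$ be the larger root of $\tilde g(\Phi K+v,\Phi K+v)=0$. The \emph{length} $\int\Phi(\gamma')$ of a curve $\gamma$ in $\Mb$ is the increase of $t$ along its future-directed null lift. Along a future timelike lift the increase is strictly larger.

By (2), $\Phi-df$ is a Finsler metric, the Fermat metric. Its geodesics are the projections of the null geodesics of $\tilde g$, see \cite{CJM}. Since $df$ is exact, $\Phi$ and $\Phi-df$ have the same minimizing curves between given endpoints. Let $d(x,y)$ be the infimum of the lengths of curves in $\Mb$ from $x$ to $y$. The infimum is attained, $d$ is continuous and satisfies the triangle inequality, and
\begin{equation}\label{eq:round}
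d(x,y)+d(y,x)>0\quad\text{for }x\ne y.
\end{equation}
The function $d$ need not be symmetric, and a priori it may take negative values.

Let $d_\partial$ be defined in the same way with curves in $\partial\Mb$. Then
\[
d_\partial(p,q)=\min\{\sigma\ge0:\dist(p,R_\sigma q)\le\sigma\},
\]
which is positive for $p\neq q$. We set $p^*=R_{-\pi}(-p)$. For $0\le\sigma<\pi$ we have $\dist(p,R_\sigma p^*)\ge\pi-a(\pi-\sigma)>\sigma$. Hence
\begin{equation}\label{eq:pi}
d_\partial(p,p^*)=\pi.
\end{equation}

\begin{lemma}\label{lem:min}
Every minimizing curve in $\Mb$ is a geodesic of $\Phi-df$. If it meets $\partial\Mb$ at an interior parameter value, it lies in $\partial\Mb$. If it joins a point of $\partial\Mb$ and a point of $M$, its lift is a null geodesic of $g$ with infinite affine length towards the boundary.
\end{lemma}

\begin{proof}
Extend $\tilde g$ slightly beyond the boundary, keeping the form \eqref{eq:FG}. Then $\tilde g=ds^2+\tilde G$ with $\partial_s\tilde G=O(|s|)$. Thus, along an affinely parametrized null geodesic with $\tilde g(K,\gamma')=-1$,
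\begin{equation}\label{eq:ode}
|s''|=\tfrac12|\partial_s\tilde G(\gamma',\gamma')|\le C|s|.
\end{equation}
A function satisfying \eqref{eq:ode} and vanishing at both ends of a sufficiently short interval vanishes on it. Hence a short geodesic of the extension with both ends in $\Mb$ stays in $\Mb$. So minimizers in $\Mb$ minimize locally in the extension, and they are geodesics.

At an interior point of contact with the boundary we have $s=s'=0$, and then $s\equiv0$ by \eqref{eq:ode}. Finally, the affine parameters of $g$ and $\tilde g$ are related by $d\lambda=\Omega^{-2}d\tilde\lambda$. If $\tilde\lambda=0$ at the boundary, then $\Omega\le C|\tilde\lambda|$, so $\lambda$ is unbounded.
\end{proof}

\subsection{Comparison tools}

We use three standard facts.

\smallskip
(A) Along an affinely parametrized generator $L$ of a smooth null hypersurface, the null second fundamental form satisfies $\chi'+\chi^2+R(\cdot,L)L=0$ on $L^\perp/L$. The expansion is $\theta=\tr\chi=(\log\mathcal A)'$, where $\mathcal A$ is the area element. Under the NEC, $\mathcal A^{1/(n-1)}$ is concave. In particular, on a future light cone $\theta\le(n-1)/\lambda$ at affine distance $\lambda$ from the vertex, up to the first conjugate point.

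\smallskip
(B) Let $P$ be a point or a spacelike submanifold. A causal curve from $P$ to $q$ can be replaced by a nearby timelike one, unless it is a null geodesic normal to $P$ with no focal point before $q$ \cite[Theorem 10.51]{ON}.

\smallskip
(C) Since $K$ is timelike, the wave operator $\Box$ of $g$ acts on $t$-independent functions as an elliptic operator on $M$ without zeroth order term. For a continuous function $u$ on $M$, we say that $\Box u\le F$ \emph{in the barrier sense} if the following holds. For all $x$ and $\varepsilon>0$ there is a smooth $w\ge u$ near $x$ with $w(x)=u(x)$ and $\Box w(x)\le F(x)+\varepsilon$. If $\Box u\le0$ in this sense and $u$ attains an interior minimum, then $u$ is constant \cite{Cal,EH}.

\section{Rigidity}\label{S:rigidity}

Throughout this section the spacetime is as in Definition \ref{def:main} and satisfies the NEC. For $p,q\in\partial\Mb$ we define
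\[
u_p=d(p,\cdot),\qquad v_q=d(\cdot,q),\qquad \delta_{p,q}=u_p+v_q-d(p,q)\ge0.
\]

\subsection{The delay function}

Note that $\Box t$ is a function on $M$.

\begin{lemma}\label{lem:super}
In the barrier sense on $M$, we have $\Box u_p\le\Box t$ and $\Box v_q\le-\Box t$. In particular, $\Box\delta_{p,q}\le0$.
\end{lemma}

\begin{proof}
Let $x\in M$, and let $\gamma$ be the null lift of a minimizer from $p$ to $x$, starting at $t=0$. Parametrize it affinely with $g(K,\gamma')=-1$. By Lemma \ref{lem:min} it is past complete. Let $\hat x$ be its endpoint, and let $\hat o$ be the point of $\gamma$ at affine distance $\Lambda$ before $\hat x$.

No two points of $\gamma$ can be joined by a timelike curve, and $\gamma$ continues to the past of $\hat o$. By (B), applied in both time directions, there is no point conjugate to $\hat o$ up to and including $\hat x$. Thus the null geodesics from $\hat o$ close to $\gamma$ form a smooth null hypersurface near $\hat x$. It is transverse to $K$, so it is a graph $\{t=w\}$. Each of its points is reached from $(0,p)$ by a causal curve. Hence $w\ge u_p$, with equality at $x$.

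All level sets of $t-w$ are translates of this graph, so they are null. Therefore $L=-\nabla(t-w)$ is a null geodesic field with $g(K,L)=-1$, and $\Div L$ is the expansion of the cone. By (A),
\[
\Box w(x)=\Box t(x)+\theta(\hat x)\le\Box t(x)+\frac{n-1}{\Lambda}.
\]
Since $\Lambda$ is arbitrary, the first inequality follows. The second follows by reversing time.
\end{proof}

\begin{lemma}\label{lem:noshort}
We have $d(p,q)=d_\partial(p,q)$ for all $p,q\in\partial\Mb$.
\end{lemma}

\begin{proof}
It suffices to find a minimizer inside $\partial\Mb$. Suppose that some minimizer from $p$ to $q$ passes through $M$. Then $\delta_{p,q}$ has an interior zero, so it vanishes identically by Lemma \ref{lem:super} and (C). Choose $x\in\partial\Mb\setminus\{p,q\}$. Since $\delta_{p,q}(x)=0$, there is a minimizer from $p$ to $q$ through $x$. It lies in $\partial\Mb$ by Lemma \ref{lem:min}.
\end{proof}

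We write $\delta_p=\delta_{p,p^*}$. By \eqref{eq:pi} and Lemma \ref{lem:noshort}, $\delta_p=u_p+v_{p^*}-\pi$.

\subsection{Decay at infinity}

So far $\delta_p$ is only known to be Lipschitz. We now show that it vanishes to order $n$ along suitable sequences, and we bound the leading coefficient.

For a unit vector $\vartheta\in T_p\Sph$, consider the null geodesic of $\hat g$ given by
\[
\beta(\sigma)=\big(\sigma,R_{-\sigma}(\cos\sigma\,p+\sin\sigma\,\vartheta)\big),
\]
and set
\begin{equation}\label{eq:I}
I(p,\vartheta)=\int_0^\pi\sin^n\!\sigma\;T(\beta',\beta')\,d\sigma .
\end{equation}

\begin{lemma}\label{lem:decay}
For small $\varepsilon>0$ there are points $x_\varepsilon\in M$ with $s(x_\varepsilon)=\varepsilon$ and
\[
\delta_p(x_\varepsilon)\le\frac{I(p,\vartheta)}{2(1-\langle\xi(p),\vartheta\rangle)}\,\varepsilon^n+O(\varepsilon^{n+1}).
\]
\end{lemma}

\begin{proof}
Let $o$ be the pole of the hemisphere, and let
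\[
c_\varepsilon(\sigma)=\cos\sigma\,p+\sin\sigma\,(\cos\varepsilon\,\vartheta+\sin\varepsilon\,o),\qquad0\le\sigma\le\pi .
\]
The curve $\beta_\varepsilon(\sigma)=(\sigma,R_{-\sigma}c_\varepsilon(\sigma))$ is a null geodesic of $\tilde g_0$ with $\sin s=\sin\varepsilon\sin\sigma$. It stays over the collar, so we may regard its projection $\gamma_\varepsilon$ as a curve in $\Mb$ from $p$ to $p^*$.

We have $\Phi(\gamma_\varepsilon')=1+\eta$, where $\eta$ is the small root of $\tilde g(\beta_\varepsilon'+\eta K,\beta_\varepsilon'+\eta K)=0$. The quantity $\tilde g_0(\beta_\varepsilon',K)=-1+\cos\varepsilon\,\langle\xi(p),\vartheta\rangle$ is constant in $\sigma$ and is bounded away from zero. So \eqref{eq:FG} gives
\[
\eta=\frac{\varepsilon^n\sin^n\!\sigma\;T(\beta',\beta')}{2(1-\langle\xi(p),\vartheta\rangle)}+O(\varepsilon^{n+1}),
\]
uniformly in $\sigma$. Put $x_\varepsilon=\gamma_\varepsilon(\pi/2)$. Then $\delta_p(x_\varepsilon)$ is at most the length of $\gamma_\varepsilon$ minus $\pi$, which equals $\int_0^\pi\eta\,d\sigma$.
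\end{proof}

The next lemma shows that $s^n$ is exactly the critical rate.

\begin{lemma}\label{lem:liouville}
Let $F\ge0$ be continuous on $\Mb$, with $\Box F\le0$ in the barrier sense on $M$. Then either $F\equiv0$, or $F\ge cs^n$ near $\partial\Mb$ for some $c>0$.
\end{lemma}

\begin{proof}
If $F\not\equiv0$, then $F>0$ on $M$ by (C). Let $\psi=e^{-n\rho}+e^{-(n+1)\rho}$. By \eqref{eq:B}, $\tr B=n+O(e^{-2\rho})$, and so
\[
\Box\psi=\psi''+(\tr B)\psi'=(n+1)e^{-(n+1)\rho}+O(e^{-(n+2)\rho}).
\]
This is positive on a collar $\{0<s\le s_1\}$. Choose $c'>0$ with $F\ge c'\psi$ on $\{s=s_1\}$. The same inequality holds on $\{s=0\}$, where $\psi=0$. By (C), $F-c'\psi$ cannot have a negative minimum in between. Since $\psi$ is comparable to $s^n$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:I}
We have $I\ge0$. If $I(p,\vartheta)=0$ for some $\vartheta$, then $\delta_p\equiv0$.
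\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:decay}, since $\delta_p\ge0$. If $I(p,\vartheta)=0$, the decay improves to $\delta_p(x_\varepsilon)=O(\varepsilon^{n+1})$. Now apply Lemmas \ref{lem:super} and \ref{lem:liouville}.
\end{proof}

\subsection{Spacetime harmonic functions and their level sets}

\begin{lemma}\label{lem:harmonic}
Suppose that $\delta_p\equiv0$. Then $U_p=t-u_p$ is smooth on $\R\times M$ and satisfies $\Box U_p=0$. The field $L_p=-\nabla U_p$ is null and is tangent to the lifts of the minimizers from $p$. The level sets of $U_p$ are totally geodesic, and $R(\cdot,L_p)L_p=0$ on $L_p^\perp/L_p$.
\end{lemma}

\begin{proof}
On a small ball in $M$, solve $\Box u=\Box t$ with boundary values $u_p$. By Lemma \ref{lem:super}, both $u_p-u$ and $v_{p^*}-\pi+u=u-u_p$ are superharmonic in the barrier sense. They vanish on the boundary of the ball, so $u_p=u$ by (C). Hence $U_p$ is smooth and $\Box U_p=0$.

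The barrier $w$ from the proof of Lemma \ref{lem:super} touches $u_p$ at $x$, so $du_p=dw$ there. Thus $L_p$ is the null tangent of the lifted minimizer, normalized by $g(K,L_p)=-1$. The level sets of $U_p$ have expansion $\Div L_p=0$. The trace of the equation in (A) gives $|\chi|^2+\Ric(L_p,L_p)=0$. So $\chi=0$, and then (A) yields the last claim.
\end{proof}

\begin{proposition}\label{prop:ads}
If $\delta_p\equiv0$ for every $p\in\Sph$, then $(\R\times M,g)$ is isometric to anti-de Sitter space.
\end{proposition}

\begin{proof}
Fix $\hat x\in\R\times M$. The null vectors $L$ at $\hat x$ with $g(K,L)=-1$ form an $(n-1)$-sphere, and $p\mapsto L_p(\hat x)$ maps $\Sph$ into it. This map is continuous. Indeed, $u_p$ depends continuously on $p$ in $C^0$, and all the $u_p$ solve the same linear elliptic equation. It is injective, because by Lemma \ref{lem:min} the point $p$ is the first boundary point on the past-directed geodesic determined by $L_p(\hat x)$. By invariance of domain, it is onto.

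Lemma \ref{lem:harmonic} now shows that $g(R(e,L)L,e)=0$ for all null $L$ and all $e\perp L$. This forces the sectional curvature to be constant at each point \cite[Proposition 8.28]{ON}. By Schur's lemma and \eqref{eq:FG}, $g$ has constant curvature $-1$.

On the collar, $B$ and $B_0$ therefore both solve $B'+B^2=\mathrm{Id}$. Their difference $D$ satisfies $D'=-BD-DB_0$. As $B$ and $B_0$ tend to $\mathrm{Id}$, we get $|D|'\ge-\frac52|D|$ for large $\rho$. But $D=O(e^{-n\rho})$ with $n\ge3$, so $D=0$. Then $GG_0^{-1}$ is independent of $\rho$. Hence $G=G_0$, that is, $g=g_0$ on the collar.

Let $\widetilde M$ be the universal cover of $M$. The collar is simply connected, so we can choose a lift of it. The identity on this lift extends to a local isometry $\mathcal D$ from $\R\times\widetilde M$ to AdS. The Killing fields $K$ and $\mathcal D^*\partial_t$ agree on an open set, hence everywhere. So $\mathcal D$ commutes with time translations. It descends to a local isometry of the orbit spaces, each endowed with the Riemannian metric $g-K^\flat\otimes K^\flat/g(K,K)$.

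On $M$ this metric is $\Omega^{-2}$ times a smooth metric on $\Mb$, so it is complete. The induced map is therefore a covering of $\R^n$, hence a diffeomorphism, and $\mathcal D$ is an isometry. Finally, $\widetilde M\cong\R^n$ has one end, while each lift of the collar is an end. Thus $\widetilde M=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pmt}]
Along $\beta$ we can write $\beta'=\nn+\vartheta(\sigma)$. The map $\vartheta\mapsto\vartheta(\sigma)$ on the unit tangent bundle $U\Sph$ is the geodesic flow followed by $R_{-\sigma}$. It preserves the Liouville measure and the function $\langle\xi,\vartheta\rangle$. Since $T$ is independent of $t$,
\[
\int_{U\Sph}\big(1+b\langle\xi,\vartheta\rangle\big)I=\Big(\int_0^\pi\sin^n\!\sigma\,d\sigma\Big)\int_{U\Sph}\big(1+b\langle\xi,\vartheta\rangle\big)\,T(\nn+\vartheta,\nn+\vartheta).
\]
Average the last integrand over a fiber. The terms which are odd in $\vartheta$ drop out. Since $T$ is trace-free, its trace over $T\Sph$ equals $T(\nn,\nn)$. The average is therefore $\frac1{n-1}\big(nT(\nn,\nn)+2bT(\nn,\xi)\big)$. Hence
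\[
\int_{U\Sph}\big(1+b\langle\xi,\vartheta\rangle\big)I=c_n(nE+2bJ)\qquad\text{with }c_n>0.
\]
For $|b|a\le1$ the weight is nonnegative, and it is positive almost everywhere. So Corollary \ref{cor:I} gives $nE+2bJ\ge0$. In the case of equality the continuous function $I$ vanishes identically. Then $\delta_p\equiv0$ for all $p$, and Proposition \ref{prop:ads} applies.
\end{proof}

\subsection{An upper bound for the energy}

For small $s>0$, let $\Sigma_s\subset M$ be the corresponding level set in the collar, and let $M_s\subset M$ be the compact region which it bounds. Put $S_s=\{0\}\times\Sigma_s$ and $\nu=\partial_\rho$. Let $e_0$ be the future unit normal of $S_s$ inside $\R\times\Sigma_s$.

Along $S_s$ we write $K=Ne_0+X$ with $X$ tangent to $S_s$. The ingoing null normal is $L=e_0-\nu$, and we denote its expansion by $-\mathsf h$. Finally, we set
\[
\kappa=-g(\nabla_\nu K,e_0)=-g(BK,e_0),\qquad\Theta=\Ric+ng.
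\]

\begin{lemma}\label{lem:asym}
We have $\mathsf h>0$ for small $s$, and
\[
\lim_{s\to0}\int_{S_s}\Big(\frac{(n-1)N}{\mathsf h}-\kappa\Big)dA=-\frac{n}{2(n-1)}\big((n-2)E+(n-1)J\big).
\]
\end{lemma}

\begin{proof}
Write $\mathsf e=T(\nn,\nn)$. By \eqref{eq:FG}, $N=s^{-1}(1+O(s))$ and $e_0=s(\nn+O(s))$. Moreover, $X=\xi+O(s^n)$, and $S_s$ has the metric $\sinh^2\!\rho\,(g_S+O(s^n))$. These expansions may be differentiated along the sphere.

Let $\tau$ and $H$ be the expansions of $S_s$ in the directions $e_0$ and $\nu$, so that $\mathsf h=H-\tau$. The trace of the Killing equation over $S_s$ reads $N\tau+\Div_{S_s}X=0$. Since $\xi$ is divergence free, $\tau=O(s^{n+1})$. Using \eqref{eq:B}, and the fact that $B_0=\coth\rho$ on $TS_s$, we find
\begin{align*}
H&=(n-1)\coth\rho-\tfrac n2s^n\mathsf e+O(s^{n+1}),\\
-g(Be_0,e_0)&=\tr B-H=\tanh\rho+\tfrac n2s^n\mathsf e+O(s^{n+1}),\\
-g(BX,e_0)&=\tfrac n2s^{n-1}T(\nn,\xi)+O(s^n).
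\end{align*}
Consequently,
\begin{align*}
\frac{(n-1)N}{\mathsf h}&=N\tanh\rho+\frac{n}{2(n-1)}s^{n-1}\mathsf e+O(s^n),\\
\kappa&=N\tanh\rho+\frac n2s^{n-1}\big(\mathsf e+T(\nn,\xi)\big)+O(s^n).
\end{align*}
Subtract, and integrate against $dA=s^{1-n}(1+O(s))\,dA_{g_S}$.
\end{proof}

\begin{lemma}\label{lem:HK}
For small $s$,
\[
n\vol([0,1]\times M_s)\le\int_{S_s}\frac{(n-1)N}{\mathsf h}\,dA.
\]
\end{lemma}

\begin{proof}
We first claim that, for small $s$, every nonconstant curve with endpoints $y,y'\in\Sigma_s$ has positive length. If the curve stays in the collar, this is clear, since $\Phi>0$ there. Otherwise it passes through some $z\in\Sigma_{s_0}$, and its length is at least $d(y,z)+d(z,y')$. This expression is positive when $y,y'\in\partial\Mb$: use Lemma \ref{lem:noshort} if $y\ne y'$, and \eqref{eq:round} if $y=y'$. By continuity and compactness, it remains positive for $y,y'\in\Sigma_s$ when $s$ is small. This proves the claim.

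Now let $x$ be an interior point of $M_s$, and take a curve of least length from $\Sigma_s$ to $x$. By the claim it does not return to $\Sigma_s$, so it lies in $M_s$. Its null lift starting on $S_s$ cannot be replaced by a timelike curve from $S_s$. By (B), the lift is a geodesic $\lambda\mapsto\exp_y(\lambda L)$ with no focal point before its end.

Hence the translates of these focal-free segments cover $\R\times M_s$. The tangent vector of each segment has constant inner product $-N(y)$ with $K$. So the map which sends $(t,y,\lambda)$ to the translate by $t$ of $\exp_y(\lambda L)$ has Jacobian $N(y)\mathcal A(y,\lambda)$, where $\mathcal A(y,0)=1$. By (A), before the first focal point,
\[
0\le\mathcal A^{1/(n-1)}\le1-\frac{\mathsf h\lambda}{n-1}.
\]
Thus $\int\mathcal A\,d\lambda\le\frac{n-1}{n\mathsf h}$, and the area formula completes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
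We have
\[
\frac{n}{2(n-1)}\big((n-2)E+(n-1)J\big)\le\liminf_{s\to0}\Big(-\int_{[0,1]\times M_s}\Theta(K,\nabla t)\Big).
\]
\end{proposition}

\begin{proof}
The vector field $\mathcal Y^\alpha=(\nabla^\alpha K^\beta)\nabla_\beta t$ is independent of $t$. Since $\nabla K$ is skew and $\Box K=-\Ric(K)$,
\[
\Div\mathcal Y=-\Ric(K,\nabla t)=n-\Theta(K,\nabla t).
\]
On $\R\times\Sigma_s$ we have $\nabla t=-e_0/N$, so $g(\mathcal Y,\nu)=\kappa/N$. The volume element there is $N\,dt\,dA$. The divergence theorem on $(\R/\mathbb Z)\times M_s$ gives the Komar identity
\[
\int_{S_s}\kappa\,dA=n\vol([0,1]\times M_s)-\int_{[0,1]\times M_s}\Theta(K,\nabla t).
\]
Combine this with Lemmas \ref{lem:HK} and \ref{lem:asym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\Theta=0$, so the NEC holds, and Proposition \ref{prop:upper} gives $(n-2)E+(n-1)J\le0$. Let $b=\frac{n(n-1)}{2(n-2)}$. Then $ba\le1$ by \eqref{eq:slow}, and
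\[
nE+2bJ=\frac n{n-2}\big((n-2)E+(n-1)J\big)\le0.
\]
So equality holds in Theorem \ref{thm:pmt}, and the spacetime is anti-de Sitter space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
The NEC holds because $\phi^*h\ge0$. Since $d\phi(K)=0$, we have $\Theta(K,\nabla t)=\frac2{n-1}\mathcal V(\phi)\ge0$. So the right side in Proposition \ref{prop:upper} is nonpositive, and the previous proof applies. It follows that $\Theta=0$. Evaluating on $(K,K)$ gives $\mathcal V(\phi)=0$, and then $\phi^*h=0$.
\end{proof}

\section{Stars, solitons and geons}\label{S:examples}

The following examples are not used in the proofs.

Consider first a static star which satisfies the NEC and whose exterior is Schwarzschild--AdS with mass parameter $m>0$. In this case $T(\nn,\nn)=\frac{2(n-1)}nm$, and $I$ is a positive constant. By Lemmas \ref{lem:decay} and \ref{lem:liouville}, $\delta_p(x_\varepsilon)$ is comparable to $\varepsilon^n$. So the critical decay rate is attained, and the vacuum equation in Theorem \ref{thm:main} cannot be weakened to the NEC.

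The conformal infinity cannot be varied either. Chru\'sciel and Delay \cite{CD} constructed non-trivial strictly stationary vacuum spacetimes whose boundary metrics are close to the Einstein cylinder. The Eguchi--Hanson solitons of Clarkson and Mann \cite{CM} are static vacuum spacetimes whose boundary is locally isometric to the cylinder, namely the product of $\R$ with a lens space. For them our argument fails at \eqref{eq:pi}, because half of a great circle is not minimizing in the quotient.

Finally, some restriction on $K$ is to be expected. The geons found numerically in \cite{HS} are horizonless vacuum solutions with the standard conformal infinity. They have a helical Killing field, which is spacelike on part of the boundary. We have no reason to think that the constant in \eqref{eq:slow} is sharp. Whether Theorem \ref{thm:main} holds for every $a<1$ is not decided by the present argument.

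\end{document}
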